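# A short proof of the uniform model theorem for hyperbolic 3-manifolds of bounded type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock, Minsky, Namazi and Souto proved that a 3-manifold glued from a finite list of pieces, with bounded combinatorics and large heights, has a unique hyperbolic metric, and that this metric is uniformly bilipschitz to a combinatorial model. We give a short proof, allowing compressible boundary, cusps, $I$-bundles and infinitely many pieces. The main tool is a maximum principle for representations on the graph of pieces.

## 1. Introduction

A *decorated manifold* is a compact, oriented, irreducible, atoroidal 3-manifold $M$ with nonabelian fundamental group and a complete marking $\mu_E$ on each component $E$ of its non-torus boundary $\partial_0M$. We assume $\partial_0M\ne\emptyset$, since otherwise there is nothing to glue.

Let $\mathcal M$ be a finite list of decorated manifolds. An *$\mathcal M$-gluing* is a connected manifold $X$ obtained from copies of members of $\mathcal M$, its *pieces*, by a free orientation-reversing involution $\Psi$ of their non-torus boundary. Infinitely many pieces are allowed, but not an infinite row of product $I$-bundles.

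Put $\nu_E=\Psi(\mu_{\Psi E})$. The *heights* are the distances $d(\mu_E,\nu_E)$ in the curve complexes $\mathcal C(E)$. The gluing has *$R$-bounded combinatorics* if the following hold.

* (a) The projections of $\mu_E,\nu_E$ to any proper essential subsurface are at distance at most $R$.
* (b) If $E$ is compressible in its piece, with set of meridians $\Delta_E$, then $d(\mu_E,\nu_E)\le d(\Delta_E,\nu_E)+R$.
* (c) In a piece $F\times I$, the two markings $\mu$ lie within $R$ of a geodesic between the two markings $\nu$. For a twisted $I$-bundle the same holds in its product double cover.

The *model* $\mathbb M_X$ has a fixed metric on each piece. Along each gluing surface one inserts the universal curve over the Teichmüller geodesic joining points where $\mu_E$ and $\nu_E$ are short. If $\Psi E=E$, one inserts its quotient by $\Psi$.

**Theorem** ([BMNS, Theorem 8.1]). *Given $\mathcal M$ and $R$, there are $D,K$ with the following property. If an $\mathcal M$-gluing $X$ has $R$-bounded combinatorics and all heights greater than $D$, its interior has a complete hyperbolic metric $\sigma$, unique up to isotopy. There is a $K$-bilipschitz embedding $\mathbb M_X\to(X,\sigma)$, in the natural isotopy class, onto the complement of the rank two cusps.*

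**Previous work.** Minsky treated surface groups and fibered manifolds [Mi]. Namazi and Namazi–Souto treated certain Heegaard splittings [Na, NS1]. After [BMNS], Feller–Sisto–Viaggi built uniform models for a class of Heegaard splittings without geometrization [FSV]. Hamenstädt–Jäckel extended Tian's perturbation theorem to nearly hyperbolic metrics of finite volume, and mention these gluings as a possible application without carrying it out [HJ]. I know of no proof of the full theorem other than [BMNS].

**What is new.** The contribution is the proof, which quotes no result of [BMNS]. It has four simplifications.

1. Let $\|\rho\|_M$ be the displacement of the generators of a piece under a discrete faithful representation of $\pi_1X$. We prove
$$\|\rho\|_M\le C+\tfrac12\max_{M'\text{ adjacent to }M}\|\rho\|_{M'} .$$
For finite gluings this gives the a priori bound at once. It replaces §7 and the appendix of [BMNS] for everything except uniqueness for infinite gluings.
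2. Compressible boundary is handled by a double limit argument inside the gluing region. We need neither the Masur domain nor the results of [KS, NS2].
3. We average equivariant maps to $\mathbb H^3$ instead of locating pieces in the hyperbolic manifold $X$. This removes the lifted embeddings, virtual fibers and orientation arguments of [BMNS, §4], and the collapsing of $I$-bundles.
4. For uniqueness in the infinite case, one observation about geodesic loops replaces the incompressibility and JSJ stability theorems of [BMNS].

From [Na, NS1, BMNS] we keep the idea of an auxiliary negatively curved metric. Like [BMNS], we use the theory of surface groups, actions on $\mathbb R$-trees, tameness, geometrization and McMullen's rigidity theorem.

## 2. Preliminaries

"Uniform" means independent of the gluing and the representation. We pass to subsequences freely, and increase $D$ finitely many times.

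A *representation* is a homomorphism to $\mathrm{PSL}_2\mathbb C$ with discrete torsion-free image. We write $\ell_\rho$ for translation length. Given a finite generating set, put $\|\rho\|=\inf_x\max_g d(x,\rho(g)x)$.

An *equivariant map on* a manifold is a map from its universal cover to $\mathbb H^3$. Such maps can be *averaged* with a partition of unity: take the linear combination in the hyperboloid model and normalize. Our immersions need not preserve orientation.

### The model

If $\Psi E=E$, regard a unit neighborhood of the middle surface of the inserted twisted $I$-bundle as a new piece. Then $\mathbb M_X$ consists of pieces of finitely many types, joined by *necks* $(F\times[0,L],\,g_t+dt^2)$. The *depth* of $t$ is $\min(t,L-t)$. Let $c(t)$ be a shortest closed geodesic of $g_t$, and let $|\alpha|_t$ denote geodesic length in $g_t$.

Attach a cusp $(T\times[0,\infty),\,e^{-2t}g_T+dt^2)$ to each boundary torus, and smooth the seams. From now on $X$ denotes the resulting manifold and $m$ its complete metric. For a piece $M$, let $M_s$ be the union of $M$, its cusps, and the adjacent parts $\partial_0M\times[0,s]$ of necks.

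By (a), the Teichmüller geodesics are uniformly thick [Ra]. Thick geodesics project to uniform parametrized quasigeodesics in the Gromov hyperbolic space $\mathcal C(F)$ [MM, Ha]. With Mumford compactness, this gives three properties.

* **(N1)** For each $s$, the metrics on $M_s$ form a $C^\infty$-precompact family. So do those on $F\times[t-s,t+s]$ after *re-marking at $t$*, that is, after applying a suitable diffeomorphism of $F$.
* **(N2)** The path $c$ is a uniform quasigeodesic, and $L\to\infty$ with the height. By (c), it remains a uniform quasigeodesic when continued across an $I$-bundle piece. Here a twisted bundle is unfolded to its double cover.
* **(N3)** If $E=F\times0$ is compressible, then $d(c(t),\Delta_E)\to\infty$ uniformly as $t\to\infty$.

For (N3), use (b) and (N2):
$$d(c(t),\Delta_E)\ge d(\nu_E,\Delta_E)-d(\nu_E,c(t))\ge d(\mu_E,c(t))-O(1).$$

Fix generators of $\pi_1M$ and of $\pi_1F$. They define $\|\rho\|_M$ and, after re-marking at $t$, $\|\rho\|_t$.

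### Quoted results

We identify $\partial\mathcal C(F)$ with the minimal filling laminations. If curves converge to $\lambda\in\partial\mathcal C(F)$, their Hausdorff limits contain $\lambda$ [Kl].

**(S1)** [Mi, Ra] Let $Q$ be the quasi-Fuchsian manifold whose conformal boundary is the pair of endpoints of an $\epsilon$-thick Teichmüller segment. The universal curve over the segment maps to the convex core of $Q$, respecting the marking and the two boundary components, by a map that lifts to a quasi-isometry. The constants depend only on $\epsilon$ and $F$.

**(S2)** [Bo2, Mi, BCM] Suppose a faithful representation of $\pi_1F$ has simple curves of bounded length converging to distinct points $\lambda^\pm\in\partial\mathcal C(F)$. Then it is doubly degenerate with ending laminations $\lambda^\pm$, and bounded length representatives of the two sequences exit different ends. The pair $\lambda^\pm$ determines it up to conjugacy in $\mathrm{Isom}\,\mathbb H^3$. We need only the bounded geometry case.

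The next three results concern actions on $\mathbb R$-trees with abelian arc stabilizers. A subgroup is *elliptic* if it fixes a point.

**(T1)** [Sk] A nontrivial minimal action of $\pi_1F$ is dual to a measured lamination.

**(T2)** [MS] For a compact irreducible 3-manifold with nonempty incompressible boundary, each component of the complement of the characteristic submanifold has elliptic fundamental group. So, unless the manifold is an $I$-bundle, every boundary component of genus at least two carries a nontrivial elliptic element.

**(T3)** Let $W$ be a compact orientable irreducible 3-manifold whose group is a nonabelian Kleinian group. Let $P\subset\partial W$ be a compact subsurface whose components have elliptic groups. If $\pi_1W$ is not elliptic, then $W$ contains an essential disc, annulus or torus disjoint from $P$.

Statement (T3) combines the relative Rips theorem [BF, Theorem 9.6], which gives a splitting over an abelian group relative to $P$, with the dual surface construction [CS, Proposition 2.3.1].

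**(W)** [Wa; He, Theorem 13.6] Let $M\to M'$ be a homotopy equivalence of compact orientable irreducible 3-manifolds with nonempty boundary and nonabelian group, restricting on each boundary component to a covering of a boundary component. Then it is homotopic rel boundary to a diffeomorphism, unless $M$ is an $I$-bundle over a closed surface and the map is homotopic, as a map of pairs, into $\partial M'$.

Other classical results are stated where they are used.

### Two standard consequences

A sequence of representations is *eventually faithful* if each nontrivial element lies in only finitely many of the kernels.

**Lemma 2.1** (cf. [NS1]). *Let $\rho_n$ be eventually faithful representations of a finitely generated, nonabelian, torsion-free Kleinian group $G$.*

1. *If $\|\rho_n\|$ is bounded, conjugates of $\rho_n$ subconverge to a faithful representation.*
2. *If $s_n=\|\rho_n\|\to\infty$, the actions on $s_n^{-1}\mathbb H^3$ subconverge to an action on an $\mathbb R$-tree with abelian arc stabilizers and no global fixed point.*

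*Proof.* The limits exist by the usual constructions [Ka].

In (1), suppose the limit is not discrete and faithful. Then some $g\ne1$ and its conjugates by the generators have images very near the identity. By the Margulis lemma their $\rho_n$-images commute for large $n$, so they commute in $G$. This is impossible, since maximal abelian subgroups of $G$ are malnormal.

In (2), elements fixing an arc nearly translate along a long segment in $\mathbb H^3$. Their commutators move its midpoint by $o(1)$, and so commute in $G$ for the same reason. Thus the stabilizer is solvable, hence abelian. ∎

**Lemma 2.2.** *After a uniformly bilipschitz change of $m$ preserving (N1), every neck is hyperbolic beyond a uniform depth, with discrete faithful holonomy.*

*Proof.* Let $h:F\times[0,L]\to Q$ be given by (S1). Re-mark at $t$ and base $Q$ in $h(F\times t)$. The generators move the base point a bounded amount, and the elements moving it at most $r$ lie in a finite set depending only on $r$. So these marked pointed manifolds form a smoothly precompact family. Each limit is diffeomorphic to $F\times\mathbb R$ [Bo2].

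Cover the closure of the family by finitely many small neighborhoods. This gives embeddings $e_t:F\times[t-1,t+1]\to Q$, homotopic to $h$ and a bounded distance from it, with uniform bilipschitz and derivative bounds. At large depth, $e_t$ separates the two boundary components of the convex core. Orient its interval from the first to the second.

Take times $t_i$ with a large fixed spacing. Since $h$ is a quasi-isometry, the $e_{t_i}$ are disjoint and correctly ordered. Consecutive ones cobound a product [Wa]. The triples $(Q,e_{t_i},e_{t_{i+1}})$ again form a precompact family, so the same finite covering argument extends the embeddings across these products with uniform bounds. Pull back the metric of $Q$, and interpolate with the old metric near the ends of the neck. ∎

We use this metric $m$ from now on.

## 3. Necks

The first lemma is a version of Otal's proof of the double limit theorem [Ot].

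**Lemma 3.1.** *Suppose $s_n\to\infty$ and the actions $\rho_n$ of $\pi_1F$ on $s_n^{-1}\mathbb H^3$ converge to an action on a tree $T$ with abelian arc stabilizers. Call $\lambda\in\partial\mathcal C(F)$ short if it is a limit of curves $\alpha_n$ with $\ell_{\rho_n}(\alpha_n)=o(s_n|\alpha_n|)$, where $|\cdot|$ is length in a fixed hyperbolic metric. Then $\pi_1F$ is elliptic if there are two short points, or one short point and a nontrivial elliptic element.*

*Proof.* Otherwise the minimal subtree is dual to a measured lamination $\xi$, by (T1). It suffices to show that every short point $\lambda$ is the support of $\xi$, since every nontrivial element crosses a filling lamination.

If $\lambda$ is not the support of $\xi$, then $\xi$ crosses $\lambda$. Every half-leaf of a Hausdorff limit of the $\alpha_n$ accumulates on $\lambda$, and so crosses $\xi$. By compactness there are $r,\delta>0$ such that, for large $n$, each segment of $\alpha_n$ of length $r$ has $\xi$-measure at least $\delta$.

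The orbit map therefore takes lifts of $\alpha_n$ to uniform quasigeodesics in $T$. By convergence, their images in $s_n^{-1}\mathbb H^3$ are local quasigeodesics, with fixed constants, on intervals whose length tends to infinity. Hence they are uniform global quasigeodesics. This gives $\ell_{\rho_n}(\alpha_n)\ge\delta's_n|\alpha_n|$ with $\delta'>0$, a contradiction. ∎

Consider a family of necks, each with a representation $\rho$ of $\pi_1F$. Call the family *admissible* if, for every $r$, no essential loop with $|\alpha|_t\le r$ lies in $\ker\rho$ once the depth of $t$ exceeds a constant depending only on $r$ and the family.

Fix $b$. A simple curve $\alpha$ lies *beyond the end $L$* if a geodesic from $c(0)$ to $\alpha$ in $\mathcal C(F)$ passes within $b$ of $c(L)$. Define *beyond the end $0$* symmetrically.

Suppose the depth of $t_n$ tends to infinity, and re-mark at $t_n$. By (N1), we may assume $c(t_n+k)$ is eventually constant for each integer $k$. By (N2), the limit is a quasigeodesic with distinct endpoints $\lambda^\pm$. Curves beyond the two ends converge to $\lambda^\pm$. Likewise, for fixed $t$ and $L\to\infty$, curves beyond the end $L$ subconverge to a point of $\partial\mathcal C(F)$.

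**Lemma 3.2.** *For an admissible family and fixed $b$, there are $t_0,C$ such that, if $\alpha^\pm$ lie beyond the two ends and $t$ has depth at least $t_0$, then*
$$\|\rho\|_t\le C\Big(1+\max_\pm\frac{\ell_\rho(\alpha^\pm)}{|\alpha^\pm|_t}\Big).$$

*Proof.* Take counterexamples with $t_0=C=n$, and re-mark at $t_n$. The representations are eventually faithful, and $s_n=\|\rho_n\|_{t_n}\to\infty$. For the tree given by Lemma 2.1, both points $\lambda^\pm$ are short. This contradicts Lemma 3.1. ∎

**Lemma 3.3.** *Suppose $\ell_\rho(c(0))$ and $\ell_\rho(c(L))$ are bounded in an admissible family. Then beyond a uniform depth there is a $\rho$-equivariant immersion $u$ on the neck, with uniform local bilipschitz and derivative bounds. As the depth tends to infinity, $u^*g_{\mathbb H^3}-m\to0$ uniformly in every $C^k$.*

*Proof.* Let $u_0$ and $\rho_0$ be the developing map and holonomy of $m$ on the neck. By Lemma 3.2, $\|\rho\|_t$ and $\ell_\rho(c(t))$ are bounded at depth at least $t_0$. The same is true for $\rho_0$.

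Along any sequence with depth tending to infinity, both re-marked representations therefore subconverge, up to conjugacy, to faithful ones. In each limit, curves of bounded length converge to $\lambda^\pm$. By (S2) the two limits are conjugate.

Take a partition of unity on the neck with small supports, bounded multiplicity and bounded derivatives. Lift it to a partition $\{\varphi_j\}$ on the universal cover, and choose points $x_j$ in the supports equivariantly. The previous paragraph gives isometries $A_j$ such that, viewed from $u_0(x_j)$, the difference between $A_j^{-1}\rho A_j$ and $\rho_0$ on the re-marked generators tends to zero with depth. Choose them so that $A_{\gamma j}=\rho(\gamma)A_j\rho_0(\gamma)^{-1}$.

For overlapping supports, $A_j^{-1}A_k$ tends to the identity in the same sense. Indeed, it stays bounded because the limit group is nonelementary, and any limit of it centralizes a group whose limit set is the whole sphere.

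Let $u$ be the average of the maps $A_ju_0$ with weights $\varphi_j$. It is $\rho$-equivariant, and near $x_j$ the difference between $A_j^{-1}u$ and $u_0$ tends to zero in every $C^k$. ∎

The proof of the next lemma is the argument of Maskit's planarity theorem [Ma].

**Lemma 3.4.** *Faithful representations of pieces restrict to an admissible family on the adjacent necks.*

*Proof.* Only a compressible boundary component $E$ needs attention. The cover $\hat E$ corresponding to $\ker(\pi_1E\to\pi_1M)$ lies in the boundary of a simply connected 3-manifold. Hence any two loops on it have even intersection number.

Take a shortest closed geodesic on $(\hat E,g_t)$. It is simple. If it crossed a translate, it would do so twice, and the shorter arcs between two crossings would form an essential loop that could be shortened further. So it covers a simple curve in $E$. This curve is a meridian, because $\pi_1M$ is torsion-free.

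Thus a kernel element of length at most $r$ gives a meridian of length at most $r$. Its distance from $c(t)$ is bounded in terms of $r$. By (N3), this bounds $t$. ∎

## 4. Pieces

Consider a piece $M$ occurring in gluings whose heights tend to infinity. By (N1), we may assume the metrics converge on $Z=\bigcup_sM_s$. We call $Z$ a *limit model*. The limit models form a compact set.

Call representations $\rho_n$ of $\pi_1M$ an *admissible sequence* if they are eventually faithful, injective on the boundary tori, and admissible on the adjacent necks. The torus groups are then parabolic. Parametrize the neck at each $E\subset\partial_0M$ so that $E=F\times0$.

**Lemma 4.1.** *Let $\rho_n$ be an admissible sequence, and let $\alpha_{E,n}$ lie beyond the far end of the neck at $E$. If $s_n=\|\rho_n\|_M\to\infty$, then $\max_E\ell_{\rho_n}(\alpha_{E,n})/s_n\to\infty$.*

*Proof.* Suppose instead that these lengths are $O(s_n)$, and take the tree of Lemma 2.1. The boundary tori are elliptic. We show that each $\pi_1E$ is elliptic. This contradicts (T3) with $P=\partial M$, since $M$ is atoroidal.

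The curves $\alpha_{E,n}$ converge to a point $\lambda_E\in\partial\mathcal C(E)$. In particular $|\alpha_{E,n}|\to\infty$, so $\lambda_E$ is short.

If $E$ is compressible, apply Lemma 3.2 at $t=t_0$, with a fixed meridian as $\alpha^-$ and with $\alpha^+=\alpha_{E,n}$. The meridian has length zero, so $\|\rho_n\|_{t_0}=o(s_n)$. Hence $\pi_1E$ is elliptic.

If $M$ is an $I$-bundle, (N2) gives two distinct short points, and Lemma 3.1 applies. In the twisted case the second point is the image of the first under the deck involution, which preserves $\rho_n$-lengths.

For the remaining cases we use the following decomposition [Bo1]. The manifold $M$ is a union of disjoint compression bodies, one for each compressible boundary component, and a submanifold with incompressible boundary. We call the components of this submanifold *cores*. Their groups are free factors of $\pi_1M$.

An incompressible $E$ lies in a core. If that core is not an $I$-bundle, apply (T2) and Lemma 3.1. If it is an $I$-bundle other than $M$, then $E$ is parallel to an interior boundary component of a compression body. So $\pi_1E$ lies in the image of $\pi_1E'$ for a compressible $E'$, and is elliptic. ∎

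An equivariant map is *standard on cusps* if it takes each cusp torus to a horosphere, and the vertical rays isometrically to the orthogonal rays in the horoball.

**Lemma 4.2.** *Let $\rho_n$ be an admissible sequence for which the curves $c(L)$ of the adjacent necks have bounded length. After conjugation, $\rho_n$ subconverges to a faithful $\rho$, and the maps $u_n$ of Lemma 3.3 subconverge to maps $u$ on the ends $E\times[t_1,\infty)$ of $Z$. There is a $\rho$-equivariant diffeomorphism $f:\tilde Z\to\mathbb H^3$ that is standard on cusps and equals $u$ outside some $M_s$.*

*Proof.* Lemmas 4.1 and 2.1 give $\rho$. In particular $\ell_{\rho_n}(c(0))$ is bounded, so Lemma 3.3 applies. For fixed $x$, the generators of $\pi_1E$ move $u_n(x)$ a bounded amount. Since $\rho(\pi_1E)$ is nonelementary, $u_n(x)$ stays bounded. Thus $u_n\to u$. Regard $u$ as an immersion of the ends into $N=\mathbb H^3/\rho(\pi_1M)$.

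*The map $u$ is proper.* Otherwise fibers $E\times t_k$ with $t_k\to\infty$ map into a compact set. After re-marking, these are uniformly Lipschitz maps of a fixed surface, so we may assume they are all homotopic. By admissibility they are then $\pi_1$-injective, so $E$ is incompressible. The re-markings differ by elements of the normalizer of $\pi_1E$ in $\pi_1M$. This boundary subgroup has index at most two in its normalizer. So the $c(t_k)$ form a finite set, contrary to (N2).

By tameness [Ag, CG], $N$ has a compact core $M'$ with product complement. Choose $M'$ to have horospherical boundary tori and to contain each $u(E\times t_1)$ in its interior. Over the complement of $M'$, the proper immersion $u$ is a finite covering. Since $E\times[t_1,\infty)$ has one end, the preimage of that complement in it is a single product neighborhood of the end. Its boundary is isotopic to a fiber.

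Each torus group of $M$ is a maximal parabolic subgroup, so we can map the cusps of $Z$ diffeomorphically to the corresponding cusps of $N$ in the standard way. What remains of $Z$ is a copy of $M$. Our maps extend across it to a homotopy equivalence with $M'$ inducing $\rho$, and this is a covering on each boundary component.

By (W) we can replace this extension by a diffeomorphism, once the exceptional case is excluded. For a twisted $I$-bundle, that case would embed a closed nonorientable surface group in an orientable one. For a product, it would send both ends to the same end of $N$, contrary to (N2) and (S2). ∎

## 5. A negatively curved metric

**Proposition 5.1.** *For large heights, $X$ has a complete metric with curvature in $[-2,-\frac12]$ that is uniformly bilipschitz to $m$ and in which the cusps are horoball quotients.*

*Proof.* Let $Z$ be a limit model, obtained from a piece $M$ in a sequence of gluings. By Thurston's hyperbolization theorem and Ahlfors–Bers theory [Ka], $M$ has geometrically finite structures $\rho_n$ whose conformal boundaries are the far fibers of the adjacent necks. A curve of bounded length in the conformal boundary has bounded length in the manifold [Ca2].

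By Lemmas 3.4 and 4.2, $Z$ therefore has a complete hyperbolic metric $h_Z=f^*g_{\mathbb H^3}$. By Lemma 3.3 it is $C^2$-asymptotic to the model metric on $\partial_0M\times[0,\infty)$.

Choose $s=s(Z)$ so large that interpolating from $h_Z$ to the model metric on $\partial_0M\times[s,s+1]$, with a fixed cutoff, gives curvature in $(-2,-\frac12)$. This remains true for all model metrics sufficiently close to that of $Z$ on $M_{s+1}$.

Finitely many of these neighborhoods cover the compact set of limit models. For large heights, every piece of $X$ lies in one of them. Use the corresponding $h_Z$ on $M_s$, the interpolation on the collars, and $m$ on the rest of the necks. Only finitely many metrics $h_Z$ occur, so the bilipschitz constant is uniform. ∎

In a complete negatively curved manifold, a null-homotopic loop of length $r$ contracts within distance $r$ of its base point. Also, the cusps are locally convex, hence $\pi_1$-injective. This gives:

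**Corollary 5.2.** *For large heights, the faithful representations of the groups $\pi_1X$ restrict to an admissible family on necks. As the heights tend to infinity, they restrict to admissible sequences on pieces.* ∎

## 6. The maximum principle

Lemma 4.1 and Corollary 5.2 give the following, by contradiction. For all $b$ and $\varepsilon>0$ there are $C,D$ such that
$$\|\rho\|_M\le C+\varepsilon\max_E\ell_\rho(\alpha_E)\tag{1}$$
whenever the heights exceed $D$, $\rho$ is a faithful representation of $\pi_1X$, and each $\alpha_E$ lies beyond the far end of the neck at $E$.

Take $\alpha_E=c(L)$. This curve has bounded word length in the adjacent piece $M'$, so $\ell_\rho(\alpha_E)\le C'\|\rho\|_{M'}$. With $\varepsilon=1/(2C')$ we obtain
$$\|\rho\|_M\le C+\tfrac12\max_{M'\text{ adjacent to }M}\|\rho\|_{M'}.\tag{2}$$

Call $\rho$ *bounded* if $\sup_M\|\rho\|_M<\infty$. This is automatic for finite gluings. Taking suprema in (2) shows that **every bounded faithful representation satisfies $\|\rho\|_M\le2C$ for all $M$.**

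**Proposition 6.1.** *For large heights, every bounded faithful representation of $\pi_1X$ is the holonomy of a complete hyperbolic metric on $X$ that is uniformly bilipschitz to $m$ and in which the cusps are horoball quotients.*

*Proof.* By the uniform bound, Lemma 3.3 gives equivariant immersions $u$ on the deep parts of all necks. We claim there are uniform $K,s$ such that, for large heights, each $M_s$ has an equivariant locally $K$-bilipschitz immersion that is standard on cusps and equals $u$ near $\partial M_s$.

Otherwise take counterexamples $\rho_n$ with $K=s=n$ and necks longer than $10n$. Lemma 4.2 gives $\rho$ and $f$, with $f=\lim u_n$ outside some $M_{s_0}$. We deform $f$ by the Ehresmann–Thurston argument [CEG].

On the universal cover of a large compact part of $Z$, choose a compactly supported $\varphi\ge0$ with $\sum_\gamma\varphi(\gamma^{-1}x)=1$. Let $f_n(x)$ be the average of the points $\rho_n(\gamma)\rho(\gamma)^{-1}f(x)$ with weights $\varphi(\gamma^{-1}x)$. Then $f_n$ is $\rho_n$-equivariant and converges smoothly to $f$.

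On a cusp, the parabolic lattices for $\rho_n$ converge to the lattice for $\rho$. Compose $f$ with linear maps of the horospheres, and with isometries, all tending to the identity. This gives standard $\rho_n$-equivariant cusp maps that are uniformly bilipschitz and converge to $f$.

Average $f_n$ with these cusp maps on collars of the tori, and with $u_n$ on $\partial_0M\times[s_0,s_0+1]$. Continue by $u_n$ to $\partial M_n$. All the maps being averaged converge smoothly to $f$. So for large $n$ the result is an immersion whose local bilipschitz constant is independent of $n$. This proves the claim.

The immersions on pieces and necks assemble to an equivariant, uniformly locally bilipschitz immersion $\tilde X\to\mathbb H^3$. The pulled-back metric is complete, because $m$ is. ∎

### Existence and the model

If $X$ has finitely many pieces, Proposition 5.1 gives it a complete finite-volume metric of pinched negative curvature. By geometrization [Pe], it is hyperbolic. Proposition 6.1 gives $\sigma$, and the required embedding is the inclusion $\mathbb M_X\subset X$.

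Suppose $X$ has infinitely many pieces. For every $g\ge2$ there is a decorated manifold, not an $I$-bundle, whose non-torus boundary is one incompressible surface of genus $g$: take the exterior of a suitable knot in a handlebody [My]. Add to $\mathcal M$ one such cap for each marked boundary surface occurring in $\mathcal M$.

Exhaust $X$ by finite connected unions of pieces, and attach a cap to each exposed boundary surface by the original gluing map. This preserves the heights and conditions (a)–(c). The resulting finite gluings have hyperbolic metrics uniformly bilipschitz to their models, and the models agree with that of $X$ on an exhaustion.

A pointed geometric limit and the Arzelà–Ascoli theorem give a bilipschitz homeomorphism from $X$ to a complete hyperbolic manifold. Its holonomy is bounded, so Proposition 6.1 applies.

### Uniqueness

McMullen's rigidity theorem [Mc, Chapter 2] says that a bilipschitz homeomorphism between complete hyperbolic 3-manifolds with injectivity radius bounded above is homotopic to an isometry. By Corollary 5.2, every point of $X$ lies on an essential loop of bounded length. Hence Proposition 6.1 shows that any two complete hyperbolic metrics with bounded holonomy differ by an isometry homotopic to the identity.

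For finite gluings, such a map is isotopic to the identity [Wa, GMT]. **The theorem is now proved, except for uniqueness when there are infinitely many pieces.**

## 7. Uniqueness for infinite gluings

Assume $X$ has infinitely many pieces. We show that every faithful $\rho$ is bounded. The use of window frames and the induction on genus follow [BMNS, §7].

A *channel* is a maximal connected union of necks and $I$-bundle pieces. There is no infinite row, so each channel is a compact $I$-bundle. We unfold the twisted ones, so that every channel has two ends. For large heights, (N2) and the local-to-global principle make $c$ a uniform quasigeodesic along each entire channel.

**Proposition 7.1.** *For large heights and every faithful $\rho$, each non-torus boundary component of each piece that is not an $I$-bundle carries an essential simple curve of uniformly bounded model length and uniformly bounded $\rho$-length.*

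The curves so obtained at the two ends of a channel lie beyond the ends of all its necks, with uniform $b$. So the proposition and (1) imply that $\rho$ is bounded.

Call a channel *incompressible* if both its ends are incompressible in the adjacent pieces. Let $M$ be a piece that is not an $I$-bundle. A *wall* of $M$ is a non-torus boundary component of a core that either borders an incompressible channel, or lies in the interior of $M$ and is not boundary parallel.

For each type of piece, fix a finite collection of conjugates of the boundary groups of its cores, including at least one for each boundary component. Let $\phi:\pi_1M\to\pi_1X$ be induced by inclusion.

**Lemma 7.2.** *For large heights, the following holds for any two wall groups $H_1,H_2$ in this collection.*

1. *The map $\phi$ is injective on the set $H_1\cup H_2$.*
2. *If nontrivial $\alpha_i\in H_i$ have commuting images, then $\alpha_1$ has a nontrivial power in $H_1\cap H_2$, or is conjugate into a boundary torus of $M$.*

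*Proof.* Let $H$ be the group of a wall $S$, and consider the corresponding cover of $(Z,h_Z)$. By the covering theorem [Ca1], each of its degenerate ends finitely covers an end $E\times[0,\infty)$ of $Z$. Such an end gives a closed boundary component in the $H$-cover of $M$, which equals the lift of $S$ or cobounds a product with it. Since $M$ is not an $I$-bundle and interior walls are not boundary parallel, the only possibility is the lift of $S$ itself, when $S\subset\partial M$.

The other ends are geometrically finite. So a convex neighborhood of the convex core, large enough to contain the base point, projects into some $M_s$, together with $S\times[0,\infty)$ if $S\subset\partial M$. This set therefore contains all based geodesic loops and all closed geodesics representing elements of $H$.

Repeat the construction of Proposition 5.1 with each $s(Z)$ exceeding these finitely many values of $s$. This time delete the incompressible channels, and keep the entire end of $(Z,h_Z)$ at each exposed surface. The result is a complete negatively curved manifold $Y$, possibly disconnected, in which all the loops above are still geodesic.

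Distinct geodesic loops at a point of $Y$ are not homotopic. So $H_1\cup H_2$ injects into the fundamental group of its component of $Y$. In particular, the exposed surfaces are incompressible in $Y$. By van Kampen's theorem, the components of $Y$ are then $\pi_1$-injective in $X$. This proves (1).

For (2), if $\alpha_1$ is parabolic in $Z$, it is conjugate into a boundary torus, since $h_Z$ has injectivity radius bounded below outside its rank two cusps. Otherwise $\alpha_1$ is represented by a closed geodesic in $Y$, and so has cyclic centralizer there. Then $\phi(\alpha_1)$ and $\phi(\alpha_2)$ have a common nontrivial power, and (1) applies. ∎

Let $M_0\subset M$ be a core that is not an $I$-bundle, and let $U$ be the union of its walls. Let $\mathcal A$ be the union of the frontier annuli of the characteristic submanifold of the pair $(M_0,\,U\cup\text{boundary tori})$. We use three standard properties [JS, Jo].

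* The annuli in $\mathcal A$ are essential.
* The boundary curves of any essential singular annulus in this pair can be homotoped off $\partial\mathcal A$.
* If a component $W$ of $M_0$ cut along $\mathcal A$ is not an $I$-bundle or Seifert piece, it contains no essential torus, and no essential disc or annulus with boundary in $U\cap W$.

There are finitely many possibilities for $(M_0,U,\mathcal A)$. The next lemma is a form of Thurston's bound on window frames [Th2]. Its proof is the pigeonhole argument from the appendix of [BMNS].

**Lemma 7.3.** *For large heights, the core curve $\gamma$ of each annulus in $\mathcal A$ has uniformly bounded $\rho$-length.*

*Proof.* We may assume $\rho(\gamma)$ is loxodromic. Then the annulus has boundary curves $\gamma_1,\gamma_2$ on walls $S_1,S_2$. A lift of it joins two distinct boundary planes of $\tilde M_0$, with stabilizers $H_1,H_2$ containing $\gamma$. Include these groups in the collection of Lemma 7.2.

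A nontrivial element of $H_1$ that lies in $H_2$, or is conjugate into a boundary torus, bounds an essential singular annulus in the pair. In the second case the torus lies in $M_0$, because $\pi_1M_0$ is a free factor. Hence

$(*)$ *no such element crosses $\gamma_1$ on $S_1$.*

Since $\rho$ is faithful on $H_i$, we can realize $\gamma_i$ by a pleated surface $\Sigma_i$ [CEG]. Parametrize lifts $\tilde\gamma_i$ by arclength, so that both $\tilde\gamma_i(t)$ map to the same point $p(t)$ on the axis of $\rho(\gamma)$.

Fix $\epsilon_0$ below the Margulis constant, and so small that a simple closed geodesic entering an $\epsilon_0$-thin collar either crosses it or is its core. There is a uniform $\epsilon_1<\epsilon_0$ such that the $\epsilon_0$-thick part of $\Sigma_i$ maps into the $\epsilon_1$-thick part of $\mathbb H^3/\rho(\pi_1X)$ [Th1].

Suppose some $p(t)$ is $\epsilon_1$-thin. Then there are nontrivial $\alpha_i\in H_i$ moving $\tilde\gamma_i(t)$ less than $\epsilon_0$. Their images commute. By Lemma 7.2(2) and $(*)$, $\alpha_1$ does not cross $\gamma_1$. So $\gamma_1$ is the core of the collar, and $\ell_\rho(\gamma)<\epsilon_0$.

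Otherwise both $\gamma_i$ lie in the $\epsilon_1$-thick parts of the $\Sigma_i$. Fix $\delta$ much smaller than $\epsilon_1$. The unit tangent bundles of these thick parts are covered by boundedly many sets of diameter $\delta$. If $\ell_\rho(\gamma)$ is large, there are therefore integers $0\le s<t\le\ell_\rho(\gamma)-1$ and elements $h_i\in H_i$ carrying the tangent vector $\tilde\gamma_i'(s)$ within $\delta$ of $\tilde\gamma_i'(t)$, for both $i$.

The points $\rho(h_i)p(s)$ are both within $\delta$ of the thick point $p(t)$. So $\rho(h_1)=\rho(h_2)$, and Lemma 7.2(1) gives $h_1\in H_1\cap H_2$. By the choice of $s$ and $t$, we have $h_1\notin\langle\gamma\rangle$.

Thus $h_1\tilde\gamma_1$ is disjoint from $\tilde\gamma_1$, and runs close to it in the same direction. So $h_1$ or its inverse maps a half-plane bounded by $\tilde\gamma_1$ strictly into itself. The axis of $h_1$ then crosses $\tilde\gamma_1$, contradicting $(*)$. ∎

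*Proof of Proposition 7.1.* Use downward induction on the genus of the boundary component $E$. If $E$ is compressible, take a meridian.

Suppose $E$ lies in a core that is an $I$-bundle. Then $\pi_1E$ lies in the image of $\pi_1E'$, for a compressible component $E'$ of larger genus. By induction, both ends of the channel at $E'$ carry the desired curves. Lemma 3.2 at $t=t_0$ bounds $\rho$ on $\pi_1E'$, and hence on $\pi_1E$.

Finally, suppose $E$ lies in a core $M_0$ that is not an $I$-bundle. If $E$ meets $\mathcal A$, use Lemma 7.3. Otherwise $E$ lies in one component $W$ of $M_0$ cut along $\mathcal A$. This component is not an $I$-bundle or Seifert piece, because it contains the closed surface $E$ and $M_0$ is not an $I$-bundle. It suffices to bound $\rho$ on $\pi_1W$.

If there is no such bound for large heights, Corollary 5.2 and Lemma 2.1 give a nontrivial action of $\pi_1W$ on a tree $T$. The boundary tori are elliptic, and so are the annuli of $\mathcal A$, by Lemma 7.3.

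We can therefore extend $T$ to a $\pi_1M_0$-tree with abelian arc stabilizers. In the Bass–Serre tree of $\mathcal A$, replace the vertices corresponding to $W$ by copies of $T$, and attach each edge at a fixed point of its group.

Let $F\subset\partial W$ be a component of $\partial_0M_0$ that is not a wall. By (T2), applied to the extended tree, $F$ carries a nontrivial elliptic element. The other end of the channel at $F$ is compressible. A fixed meridian there has length zero and lies beyond the far end of the neck at $F$, so these meridians converge to a short point. By Lemma 3.1, $\pi_1F$ is elliptic.

Now (T3) gives an essential torus in $W$, or an essential disc or annulus with boundary in $U\cap W$. This is a contradiction. ∎

So every faithful representation is bounded. By §6, any two complete hyperbolic metrics on $X$ differ by an isometry $\psi$ homotopic to the identity. It remains to see that $\psi$ is isotopic to the identity.

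The walls are incompressible in $X$, by Lemma 7.2. They cut $X$ into parts that are compact modulo cusps. To see this, absorb boundary-parallel cores into the adjacent compression bodies. Apart from the incompressible channels, each part consists of cores and compression bodies joined by channels.

Each of these channels has an end on the exterior boundary of a compression body. Orient it away from one such end. Each core or compression body has at most one outgoing channel, and genus increases strictly along directed paths. A path without backtracking therefore runs first with the orientation and then against it, and has bounded length. So each part is finite.

Consequently $X$ is exhausted by connected submanifolds $X_k$ that are compact modulo cusps and have closed incompressible frontier. We add to $X_k$ those complementary components that are compact modulo cusps. Also $X$ is not an $I$-bundle over a closed surface, since its hyperbolic structure is rigid.

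By Waldhausen [Wa, Corollary 5.5 and Theorem 7.1], homotopic incompressible surfaces are isotopic, and a homeomorphism of a Haken manifold homotopic to the identity rel boundary is isotopic to it rel boundary. Use these results to isotope $\psi$ to the identity on $X_1$, then on $X_2$ keeping $X_1$ fixed, and so on. At each stage the homotopy to the identity can be taken rel $X_k$, because $X$ is aspherical and $\pi_1X_k$ has trivial centralizer. The isotopies stabilize on compact sets, so they concatenate to an isotopy from $\psi$ to the identity. This completes the proof of the theorem. ∎
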